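\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{d^\bot}
\newcommand{\Op}{\Omega_p}
\newcommand{\OpI}{\Omega_{p,I}}
\newcommand{\SC}{F_{\mathrm{SC}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arccot}{arccot}

\title{The Sharp Rate of Convergence to the Semicircle Law for Random Matrices from Linear Codes}
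\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the centered and normalized Gram matrix of $p$ random codewords of a linear code of length $n\ge p$. For every code of dual distance at least 5, we prove that the Kolmogorov distance between its empirical spectral distribution and Wigner's semicircle law has the exact order $(\log p)/p+\sqrt{p/n}$, with probability tending to one as $p\to\infty$. The best previous upper bound was essentially $p^{-1/4}+(p/n)^{1/8}$. The same proof improves the rate of convergence to the Marchenko-Pastur law from $n^{-1/4}$ to $(\log n)/n$. For codes of dual distance at least 3, we show that the semicircle law holds if and only if the code satisfies a Lindeberg condition, which for binary codes involves only the weight distribution.
\end{abstract}

\section{Introduction}

The spectrum of a large random matrix is often insensitive to the distribution of its entries, and it is natural to ask how much independence this universality requires. Linear codes provide a good test. A random codeword of length $n$ may be generated from about $2\log_2 n$ random bits, and still a matrix of such codewords can have the limiting spectrum of a matrix with independent entries. This ``group randomness'' was studied by Babadi and Tarokh \cite{BT}. Xia and Xiong \cite{XX} proved that dual distance at least 5 implies the Marchenko-Pastur law, and Chan, Kung and Xiong \cite{CKX} introduced the corresponding problem for the semicircle law.

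In this paper we determine how fast the convergence to the semicircle law is, and when it takes place. We first fix some notation.

Let $\C$ be a linear code of length $n$ over $\Fq$ with dual distance $\db$. Let $\psi$ be the standard additive character of $\Fq$, applied to vectors component-wise, and put $\D=\psi(\C)$ and $N=\#\D$. We choose codewords $c_1,\dots,c_p$ uniformly at random, either independently (the space $\Op$) or subject to being distinct (the space $\OpI$).\footnote{If $q$ is not prime, $\psi$ need not be injective on $\C$. One may then require either the $c_i$ or the $\psi(c_i)$ to be distinct. Our proofs cover both conventions.} Let $\Phi$ be the $p\times n$ matrix with rows $\psi(c_i)$, and define
\[
\G=\frac1n\Phi\Phi^*,\qquad H=\sqrt{\frac np}\,(\G-I_p).
\]
The diagonal of $H$ is zero, and for $i\neq j$ we have
\[
H_{ij}=\frac{f(c_i-c_j)}{\sqrt p},\qquad\text{where}\quad f(c):=\frac1{\sqrt n}\sum_{a=1}^n\psi(c(a)).
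\]
For a Hermitian matrix $M$, let $F_M(x)$ be the proportion of its eigenvalues that are at most $x$. Let $\SC$ be the distribution function with density $\rho(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. We study
\[
\Delta:=\sup_{x\in\R}|F_H(x)-\SC(x)|.
\]

The main theorem of \cite{CKX} says that $\Delta\to0$ in probability as $p,n/p\to\infty$, provided that (i) $N/n\to\infty$, (ii) $\db\ge5$, and (iii) $|\langle v,v'\rangle|=O(\sqrt n)$ for distinct $v,v'\in\D$. The strongest later result that we know of is due to Chan and Xiong. In slightly simplified form it reads as follows.

\begin{theorem}[\cite{CX}]\label{thm:CX}
If $\db\ge5$ and $p,n/p\to\infty$, then $\Delta\to0$ in probability. If moreover $p\asymp n^\gamma$ with $0<\gamma<1$, then for each $\ep>0$ we have $\Delta\le n^{-\beta+\ep}$ with probability tending to one, where $\beta=\min\{\gamma/4,(1-\gamma)/8\}$.
\end{theorem}

The optimal value of $\beta$ was left open in \cite{CX}. Our main result gives the exact order of $\Delta$, for every such code and in the whole range of $p$.

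\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds in both $\Op$ and $\OpI$, for every $q$, every linear code with $\db\ge5$, and all $2\le p\le n$.

(a) For every $u\ge0$, with probability at least $1-e^{-u}$,
\[
\left|\Delta-\frac1{3\pi}\sqrt{\frac pn}\right|\le C\left(\frac{\log p+u}{p}+\Big(\frac pn\Big)^{3/4}\right).
\]

(b) With probability tending to one as $p\to\infty$, uniformly in $q$, $n$ and the code,
\[
c\left(\frac{\log p}{p}+\sqrt{\frac pn}\right)\le\Delta\le C\left(\frac{\log p}{p}+\sqrt{\frac pn}\right).
\]
\end{theorem}

Thus the optimal exponent is $\min\{\gamma,(1-\gamma)/2\}$, four times the one in Theorem \ref{thm:CX}. For a given length, the smallest order of $\Delta$ is $(n^{-1}\log n)^{1/3}$, attained at $p\asymp n^{1/3}(\log n)^{2/3}$. The theorem applies to $\C=\mathbb{F}_2^n$, so a Gold code gives the same rate, up to a constant factor, as a matrix of independent signs. The order $(\log p)/p$ is familiar from the optimal rigidity theorems for unitary ensembles \cite{CFLW} and Wigner matrices \cite{BLZ}.

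The upper bound comes from a statement that does not involve codes. Let $\nu$ be the Marchenko-Pastur measure, scaled to have total mass $n$:
\[
\nu=(n-p)_+\delta_0+\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda}\mathbf 1_{[\lambda_-,\lambda_+]}\,d\lambda,\qquad\lambda_\pm=(\sqrt n\pm\sqrt p)^2 .
\]
We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|$ for the Euclidean and operator norms.

\begin{theorem}\label{thm:MP}
Let $p,n\ge1$ and $K\ge1$. Let $x_1,\dots,x_p$ be independent random vectors in $\bC^n$ with
\begin{equation}\label{eq:hyp}
\E x_ix_i^*=I_n,\qquad\E|x_i^*Mx_i-\tr M|^2\le K\|M\|_F^2\quad\text{for all }M\in\bC^{n\times n}.
\end{equation}
Let $\cN(E)$ be the number of eigenvalues of $\sum_ix_ix_i^*$ that are at most $E$. Then for every $u\ge0$, with probability at least $1-e^{-u}$,
\[
\sup_{E\in\R}\big|\cN(E)-\nu((-\infty,E])\big|\le C\left(K\log\Big(2+\frac{\min\{p,n\}}K\Big)+u\right),
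\]
where $C$ is an absolute constant.
\end{theorem}

Codes with $\db\ge5$ satisfy (\ref{eq:hyp}) with $K=2$. So when $p/n\in(0,1]$ is fixed, $F_\G$ converges to the Marchenko-Pastur law at the rate $(\log n)/n$. Chan, Tarokh and Xiong \cite{CTX} obtained the rate $n^{-1/4+\ep}$ (see also \cite{Chan}), and asked which dual distance guarantees the optimal exponent 1. The answer is that 5 suffices.

Weak concentration of quadratic forms is known to govern the Marchenko-Pastur limit \cite{BZ,Yas}. The optimal local laws in \cite{PY,FMPW,MM} use much more, namely that $|x^*Mx-\tr M|\le n^\ep\|M\|_F$ outside an event whose probability is smaller than every power of $n$. This fails for Gold codes, where $x$ is the all-one vector with probability about $n^{-2}$.

Our last result gives an exact criterion for convergence.

\begin{theorem}\label{thm:iff}
Consider a sequence of linear codes with $\db\ge3$, and let $p,n/p\to\infty$. In both $\Op$ and $\OpI$, we have $\Delta\to0$ in probability if and only if
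\begin{equation}\label{eq:lind}
L(\ep):=\frac1{\#\C}\sum_{c\in\C:\ |f(c)|>\ep\sqrt p}|f(c)|^2\longrightarrow0\qquad\text{for every }\ep>0 .
\end{equation}
\end{theorem}

For binary codes $f(c)=(n-2\,\mathrm{wt}(c))/\sqrt n$, so (\ref{eq:lind}) is a condition on the weight distribution. Under (iii) we eventually have $L(\ep)=n/N$. Hence in the theorem of \cite{CKX} one can weaken (ii) to $\db\ge3$, and then (i) is necessary and sufficient. If a binary code with $\db\ge3$ has $B_4$ dual codewords of weight 4, then $\E|f|^4\le3+24B_4/n^2$, so $B_4=o(pn^2)$ also suffices. Restrictions on $B_4$ appear in other settings in \cite{XX,Chan}. For matrices with independent entries, the role of Lindeberg's condition goes back to Pastur and Girko; see \cite{Chin}.

To prove Theorem \ref{thm:MP} we add the vectors one at a time, as Marchenko and Pastur did \cite{MP}, and move the spectral parameter along a characteristic of the limiting equation. Characteristics are an established tool for local laws along Brownian flows \cite{HL,SW,MM}, and have recently been used for a Bernoulli flow \cite{HK}. In our discrete setting, each rank-one step produces a bounded increment. For this reason the variance bound (\ref{eq:hyp}) is enough to give exponential tails. The lower bound in Theorem \ref{thm:main} uses a similar martingale, together with a second moment argument of the kind used for multiplicative chaos. Theorem \ref{thm:iff} is proved by the moment method, starting from the closed path expansion used in \cite{XX,CKX}.

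Section \ref{sec:pre} collects preliminary facts. We prove Theorem \ref{thm:MP} in Section \ref{sec:count}, Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:iff} in Section \ref{sec:iff}. Two technical lemmas are postponed to Section \ref{sec:app}. Section \ref{sec:con} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}

The constants $C,c>0$ and those implied by $O(\cdot)$ are absolute unless stated otherwise. Auxiliary symbols are local to the section in which they are introduced. For codes, $x_i\in\bC^n$ denotes the $i$-th column of $\Phi^*$. It is uniformly distributed on $\D$, which is a group under component-wise multiplication. We write $\E_t$ and $\Var_t$ for expectation and variance given $x_1,\dots,x_t$, and we put $y=p/n$.

\subsection{Codes of dual distance at least 5}

The following facts are standard; compare \cite{CX,CTX}. Put $\kappa=2$ if $q$ is even and $\kappa=1$ if $q$ is odd.

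\begin{lemma}\label{le:code}
Let $\db\ge5$, let $x$ be uniform on $\D$, and put $Z_M=x^*Mx-\tr M$. Then $\E xx^*=I_n$ and
\begin{equation}\label{eq:cov}
\E Z_MZ_{M'}=\sum_{a\ne b}M_{ab}\big(M'_{ba}+(\kappa-1)M'_{ab}\big).
\end{equation}
In particular (\ref{eq:hyp}) holds with $K=2$, and $\E|v^*x|^4\le3\|v\|^4$ for all $v\in\bC^n$. If $p\le n$, the probability of any event in $\OpI$ is at most $e^2$ times its probability in $\Op$.
\end{lemma}

\begin{proof}
The average of $\psi(v\cdot c)$ over $c\in\C$ is 1 if $v\in\C^\bot$ and 0 otherwise. This gives $\E xx^*=I_n$. For $a\ne b$ and $a'\ne b'$, it also shows that $\E\bar x_ax_b\bar x_{a'}x_{b'}$ is 1 if the unit vectors of $\Fq^n$ satisfy $e_b+e_{b'}=e_a+e_{a'}$, and 0 otherwise. That equation means that $(a',b')=(b,a)$, or that $q$ is even and $(a',b')=(a,b)$. This proves (\ref{eq:cov}). Taking $M'=M^*$, and then $M=vv^*$, gives the two bounds.

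The characters $1$, $x_a$ and $x_ax_b$ $(a<b)$ of $\D$ are distinct. So $N\ge1+n(n+1)/2\ge2n$, and $p$ independent elements of $\D$ are distinct with probability $\prod_{j<p}(1-j/N)\ge e^{-p(p-1)/N}\ge e^{-2}$.
\end{proof}

\subsection{Comparison of the two limit laws}

For $0<y\le1$, let $F_y$ be the distribution function of $(\xi-1)/\sqrt y$, where $\xi$ has the Marchenko-Pastur law with ratio $y$ and mean 1.

\begin{lemma}\label{le:laws}
We have $\sqrt y/35\le\sup_x|F_y(x)-\SC(x)|=\sqrt y/(3\pi)+O(y^{3/4})$.
\end{lemma}

\begin{proof}
Put $s=\sqrt y$. The density of $F_y$ at $x+s$ is $\rho(x)/(1+sx+s^2)$. As $\rho$ is H\"older continuous of order $1/2$, for $s\le1/4$ we get
\[
F_y(x+s)-\SC(x+s)=-s\int_{-\infty}^xv\rho(v)\,dv-s\rho(x)+O(s^{3/2})=\frac s3(1-x^2)\rho(x)+O(s^{3/2}).
\]
The maximum of $|1-x^2|\rho(x)$ is $1/\pi$. This proves the asymptotic formula, which is trivial for $s>1/4$. Both laws are supported in $[-2,3]$, and their third moments are $s$ and $0$. Integration by parts gives $s\le\sup|F_y-\SC|\int_{-2}^33x^2\,dx$, which is the lower bound.
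\end{proof}

\subsection{Two martingale inequalities}

Let $d_1,\dots,d_p$ be real martingale differences, and let $v$ be the sum of their conditional variances. If $|d_j|\le r$ and $v\le v_0$ almost surely, Freedman's inequality \cite{Fre} states that
\begin{equation}\label{eq:freedman}
\Prob\Big(\sum_jd_j\ge a\Big)\le\exp\Big(-\frac{a^2}{2(v_0+ra)}\Big)\qquad(a>0).
\end{equation}
Next, let $\Psi$ be continuous and nondecreasing on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi(2x)\le C\Psi(x)$. Burkholder's inequality \cite[Theorem 21.1]{Bur} gives
\begin{equation}\label{eq:burk}
\E\Psi\Big(\Big|\sum_jd_j\Big|\Big)\le C_\Psi\Big(\E\Psi(\sqrt v)+\sum_j\E\Psi(|d_j|)\Big).
\end{equation}

\section{The Counting Function Estimate}\label{sec:count}

In this section we assume only (\ref{eq:hyp}). Put $n_0=\min\{p,n\}$ and $\ell=\log(2+n_0/K)$. We prove

\begin{theorem}\label{thm:point}
There are absolute constants $C_0,C,c>0$ such that for all $E>0$ and $A\ge C_0K\ell$,
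\[
\Prob\big(|\cN(E)-\nu((-\infty,E])|>CA\big)\le3e^{-cA}.
\]
\end{theorem}

This implies Theorem \ref{thm:MP}. Indeed, both counting functions vanish for $E<0$ and take values in $[n-n_0,n]$ for $E\ge0$. Apply Theorem \ref{thm:point} at the points $E_j>0$ with $\nu((0,E_j])=jA$, where $1\le j<n_0/A$. There are at most $e^\ell$ of them. By monotonicity, the supremum over all $E$ is at most $(C+1)A$ outside an event of probability $3e^{\ell-cA}$. Now take $A$ to be a large multiple of $K\ell+u$.

\subsection{Problem setting up}

For a finite measure $\mu$ of compact support and $\im z>0$, put
\[
w_\mu(z)=\int\frac{d\mu(\lambda)}{\lambda-z},\qquad\cL_\mu(z)=\int\log(\lambda-z)\,d\mu(\lambda).
\]
All logarithms and arguments are principal. For $z=E+i\eta$ we have the following form of Pleijel's inequality \cite{Ple}:
\begin{equation}\label{eq:pleijel}
\big|\pi\mu((-\infty,E])+\im\cL_\mu(z)+\eta\re w_\mu(z)\big|\le C\eta\im w_\mu(z).
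\end{equation}
To see this, put $v=(\lambda-E)/\eta$ and integrate the elementary bound
\[
\Big|\pi\mathbf 1_{v\le0}-\arccot v+\frac v{1+v^2}\Big|\le\frac C{1+v^2},\qquad\arccot v\in(0,\pi).
\]

The function $w=w_\nu(z)$ satisfies
\begin{equation}\label{eq:MPeq}
z=-\frac nw+\frac p{1+w},\qquad\cL_\nu(z)=n\log\frac nw+p\Big(\log(1+w)-\frac w{1+w}\Big).
\end{equation}
The first identity is the Marchenko-Pastur equation \cite{MP,BS}. In the second, both sides have derivative $-w$, and their difference tends to 0 as $z\to i\infty$.

Fix $E>0$ and put $B=12A$. We may assume $A\ge K$, and also $B<n$, since otherwise Theorem \ref{thm:point} is trivial. The function $\eta\mapsto\eta\im w_\nu(E+i\eta)$ increases continuously from 0 to $n$. So we can fix $z=E+i\eta$ and $w=w_\nu(z)$ with
\[
\eta\im w=B .
\]
This choice lets us treat the bulk, the edges and the outside of the spectrum together. For $0\le t\le p$ define
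\[
\delta=\frac1{1+w},\qquad\omega=|\delta|\im w\in(0,1],\qquad z_t=-\frac nw+t\delta,\qquad s_t=\frac{\im z_t}{|\delta|\omega}.
\]
Then $z_p=z$. Since $\im\delta=-|\delta|\omega$, we have $s_{t+1}=s_t-1$. Also $s_t\omega^2=\im z_t\im w$, so $s_p\omega^2=B$ and $s_0\omega^2\le n$. Hence $s_0/s_p\le\min\{1+p/B,\,n/B\}$, and
\begin{equation}\label{eq:sums}
s_t\omega^2\ge B,\qquad\sum_{t<p}\frac1{s_t}\le\log\frac{s_0}{s_p}\le\ell,\qquad\sum_{t<p}\frac1{(s_t\omega)^2}\le\frac1B .
\end{equation}

Let $S_t=\sum_{i\le t}x_ix_i^*$, and let $\mu_t$ be the counting measure of its $n$ eigenvalues. We follow the quantities
\begin{gather*}
\Lambda_t=\delta\big(w_{\mu_t}(z_t)-w\big),\qquad a_t=s_t\omega\Lambda_t,\\
b_t=\im\Big(\cL_{\mu_t}(z_t)-n\log\frac nw-t\big(\log(1+w)-\delta w\big)\Big).
\end{gather*}
As $S_0=0$, we have $a_0=b_0=0$. At the other end, $|a_p|=\eta|w_{\mu_p}(z)-w|$, and $b_p=\im(\cL_{\mu_p}(z)-\cL_\nu(z))$ by (\ref{eq:MPeq}). Applying (\ref{eq:pleijel}) to $\mu_p$ and to $\nu$, we obtain
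\begin{equation}\label{eq:reduce}
|\cN(E)-\nu((-\infty,E])|\le C(B+|a_p|+|b_p|).
\end{equation}

\subsection{Study of one step}

\begin{lemma}\label{le:step}
Let $t<p$ and $s=s_t$. Fix $x_1,\dots,x_t$ such that $|a_t|\le A$. Then $a_{t+1}$ lies in a fixed disc of radius 1, $b_{t+1}$ lies in a fixed interval of length $2\pi$, and
\begin{gather}
\Var_ta_{t+1}\le\frac{CK}s,\qquad|\E_ta_{t+1}|\le|a_t|+\frac{3A^2}{(s\omega)^2}+\frac{CK}s,\label{eq:stepa}\\
|\E_tb_{t+1}-b_t|+\Var_tb_{t+1}\le C\Big(\frac{A^2}{(s\omega)^2}+\frac Ks\Big).\label{eq:stepb}
\end{gather}
\end{lemma}

\begin{proof}
Write $x=x_{t+1}$, $\Lambda=\Lambda_t$ and $\ep=|\Lambda|/\omega=|a_t|/(s\omega^2)$. Thus $|\Lambda|\le\ep\le1/12$. Put
\[
T=\delta(S_t-z_t)^{-1},\qquad R=(S_t-z_{t+1})^{-1},\qquad T_1=\delta R .
\]
These matrices commute, $T_1-T=TT_1$, and $\tr T=\delta w+\Lambda$. We have
\begin{equation}\label{eq:T}
\|T\|\le\frac1{s\omega}\le\frac12,\qquad\|T\|_F^2=\frac{|\delta|^2\im w_{\mu_t}(z_t)}{\im z_t}\le\frac{1+\ep}s .
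\end{equation}
Both norms of $T_1=T(I-T)^{-1}$ are at most twice those of $T$. Define
\[
\xi=x^*T_1x-\tr T,\qquad\xi'=x^*T_1^2x-\tr T_1^2 .
\]
By (\ref{eq:hyp}) and (\ref{eq:T}),
\begin{equation}\label{eq:xi}
\E_t\xi=\tr TT_1=O\Big(\frac1s\Big),\quad\E_t|\xi|^2\le\frac{CK}s,\quad\E_t\xi'=0,\quad\E_t|\xi'|^2\le\frac{CK}{s^3\omega^2}.
\end{equation}

Note that $\delta(1+x^*Rx)=1+\Lambda+\xi$. The Sherman-Morrison formula gives
\[
\Lambda_{t+1}=\Lambda+\tr TT_1-J,\qquad J:=\frac{\delta\,x^*R^2x}{1+x^*Rx}=\frac{\tr T_1^2+\xi'}{1+\Lambda+\xi}.
\]
Since $|x^*R^2x|\le\|Rx\|^2=\im(1+x^*Rx)/\im z_{t+1}$, we have for every $x$
\begin{equation}\label{eq:J}
|J|\le\frac1{(s-1)\omega}.
\end{equation}
So $a_{t+1}=(s-1)\omega\Lambda_{t+1}$ lies in a fixed disc of radius 1.

Put $J_0=\tr T_1^2/(1+\Lambda)=O(1/s)$. Then
\[
J-J_0=\frac{\xi'-J\xi}{1+\Lambda}.
\]
By (\ref{eq:xi}) and (\ref{eq:J}), $\E_t|J-J_0|^2\le CK/(s^3\omega^2)$. This proves the variance bound in (\ref{eq:stepa}). Using the same identity once more, with the Cauchy-Schwarz inequality,
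\[
|\E_tJ-J_0|\le C\big(|J_0\E_t\xi|+\E_t|(J-J_0)\xi|\big)\le\frac{CK}{s^2\omega}.
\]
Next,
\[
\tr TT_1-J_0=-\tr TT_1^2+\frac\Lambda{1+\Lambda}\big(\tr T^2+\tr TT_1(T+T_1)\big).
\]
By (\ref{eq:T}), the traces of products of three factors are $O(1/(s^2\omega))$, and $|\tr T^2|\le(1+\ep)/s$. As $(1+\ep)/(1-\ep)\le1+3\ep$, we get
\[
|\E_t\Lambda_{t+1}|\le|\Lambda|\Big(1+\frac{1+3\ep}s\Big)+\frac{CK}{s^2\omega}.
\]
Now multiply by $(s-1)\omega=(1-1/s)s\omega$. The factor $1-1/s$ cancels the leading growth, leaving $|\E_ta_{t+1}|\le|a_t|(1+3\ep/s)+CK/s$. This proves (\ref{eq:stepa}).

For $b_{t+1}$ we use
\[
\cL_{\mu_{t+1}}(z_{t+1})-\cL_{\mu_t}(z_t)=\tr\log(I-T)+\log(1+x^*Rx).
\]
The first term accounts for the move from $z_t$ to $z_{t+1}$. The second comes from the rank-one determinant formula; its branch is identified by continuation from $i\infty$, since $1+x^*Rx$ has argument in $[0,\pi)$ throughout the upper half plane. Therefore
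\[
b_{t+1}-b_t=\arg(1+\Lambda+\xi)-\im\Lambda+O(1/s),
\]
where the last term does not depend on $x$. For all $v\ne-1$ we have $|\arg(1+v)|\le\min\{\pi,C|v|\}$ and $|\arg(1+v)-\im v|\le C|v|^2$. Together with (\ref{eq:xi}) and $|\Lambda|\le A/(s\omega)$, these prove the statements about $b_{t+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}

Stop both processes at the first $t$ with $|a_t|>A$. The function $g(a)=\sqrt{1+|a|^2}$ on $\bC=\R^2$ is 1-Lipschitz, and its Hessian has norm at most 1. So before stopping, Lemma \ref{le:step} gives
\[
\E_tg(a_{t+1})\le g(\E_ta_{t+1})+\tfrac12\Var_ta_{t+1}\le g(a_t)+\frac{3A^2}{(s_t\omega)^2}+\frac{CK}{s_t}.
\]
By (\ref{eq:sums}), the initial value of $g(a_t)$ plus its total drift is at most $1+A/4+CK\ell$. This is at most $A/2$ if $C_0$ is large. The martingale part of $g(a_t)$ has increments bounded by 2, and its conditional variances sum to at most $CK\ell\le A$. If stopping occurs by time $p$, this martingale ends above $A/2$. By (\ref{eq:freedman}), that has probability at most $e^{-cA}$.

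By (\ref{eq:stepb}) and (\ref{eq:sums}), the total drift and the total conditional variance of the stopped process $b_t$ are $O(A)$. Its martingale increments are bounded by $2\pi$. So its final value is $O(A)$ outside an event of probability $2e^{-cA}$. Theorem \ref{thm:point} now follows from (\ref{eq:reduce}). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma \ref{le:code} we may work in $\Op$. The eigenvalues of $\sum_ix_ix_i^*=\Phi^*\Phi$ are those of $n\G$, together with $n-p$ zeros. So Theorem \ref{thm:MP} shows that, with probability at least $1-e^{-u}$,
\[
\sup_x|F_H(x)-F_y(x)|\le C(\log p+u)/p .
\]
With Lemma \ref{le:laws}, this proves part (a) and the upper bound in part (b). It also shows that $\Delta\ge\sqrt y/35-C(\log p)/p$ with probability at least $1-1/p$. If $n<p^{5/2}$, then $\sqrt y>p^{-3/4}$, and the lower bound in (b) follows. In the remaining range it suffices to combine the same inequality with the next result.

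\begin{theorem}\label{thm:low}
If $\db\ge5$ and $n\ge p^{5/2}$, then $\Delta\ge c(\log p)/p$ with probability $1-o(1)$.
\end{theorem}

The rest of this section proves Theorem \ref{thm:low}. All $o(1)$ terms are uniform in $q$, $n$ and the code. Note that now $\sqrt y\le p^{-3/4}$.

\subsection{Problem setting up}

Let $\alpha\in(0,1/4)$ be a small absolute constant, and put
\[
\eta=1/\lceil p^\alpha\rceil,\qquad\Theta=\{1+j\eta:\ 0\le j<1/\eta\}\subset[1,2].
\]
We write $\tO(r)$ for a quantity bounded by $C\eta^{-C}r$, with $C$ independent of $\alpha$. Only finitely many such estimates occur. We fix $\alpha$ so small that each factor $C\eta^{-C}$ is $O(p^{1/100})$.

For $\theta\in\pm\Theta$ and $0\le t\le p$, define
\[
\zeta=(1+\eta)e^{i\theta},\qquad m=-1/\zeta,\qquad\tau=t/p,\qquad z_t=\zeta+\tau/\zeta .
\]
Then $|\im z_t|\ge\eta$ and $|z_t|\le3$. A prime indicates that $\theta$ is replaced by $\theta'$. Let $H_t$ be the upper left $t\times t$ block of $H$, and put $G_t=(H_t-z_t)^{-1}$ and $g_t=p^{-1}\tr G_t$.

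Apply Theorem \ref{thm:main}(a) to the first $t$ codewords, with $u=p^{1/4}$. Outside an event of probability $pe^{-p^{1/4}}$, the eigenvalue counting function of every $H_t$ is within $O(p^{1/4})$ of $t\SC(x/\sqrt\tau)$. The semicircle law of variance $\tau$ has Stieltjes transform $m$ at $z_t$. Also $(m-m')/(z_t-z_t')=1/(\zeta\zeta'-\tau)$, where the left side is read as a derivative if $\theta=\theta'$. So outside the same event, integration by parts gives
\begin{equation}\label{eq:traces}
g_t=\tau m+\tO(p^{-3/4}),\qquad\frac1p\tr G_tG_t'=\frac\tau{\zeta\zeta'-\tau}+\tO(p^{-3/4})
\end{equation}
for all $t,\theta,\theta'$. Let $\cE$ be the event that (\ref{eq:traces}) holds and $\|H\|_F^2\le p^{5/4}$. Since $\E\|H\|_F^2\le p$, we have $\Prob(\cE)=1-o(1)$.

For $t<p$ let $h_t=(H_{j,t+1})_{j\le t}$. Then $\E_th_th_t^*=\Gamma_t/p$, where $\Gamma_t=I+\sqrt yH_t$. Define
\[
V_t=\|h_t\|^2-\tau,\qquad Q_t=h_t^*(G_t-m)h_t,\qquad Y_t=(Q_t-\E_tQ_t)/\zeta .
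\]
Given $x_{t+1}$, the entries of $h_t$ are independent, with second moment $1/p$ and fourth moment at most $3/p^2$. Using also $\tr H_t=0$, we find
\begin{equation}\label{eq:VQ}
\E_tV_t=0,\qquad\E V_t^2\le2/p,\qquad\E_tQ_t=g_t-\tau m+\sqrt y\,(\tau+z_tg_t).
\end{equation}
The next lemma says that large values contribute little to the variance of $Y_t$. It is proved in Section \ref{sec:app}.

\begin{lemma}\label{le:tail}
Uniformly in $t$ and $\theta$, we have $\E\min\{|Y_t|^2,|Y_t|^4\}=\tO(p^{-4/3})$.
\end{lemma}

\subsection{Study of $Y_t$}

Let $\Phi_t$ consist of the first $t$ rows of $\Phi$. Then $Q_t=x_{t+1}^*Mx_{t+1}$ with $M=\Phi_t^*(G_t-m)\Phi_t/(np)$. The diagonal entries of $M$ are $\tO(1/n)$, and $M$ is symmetric if $q$ is even. By (\ref{eq:cov}),
\[
\zeta\zeta'\,\E_tY_tY_t'=\frac\kappa{p^2}\tr\big((G_t-m)\Gamma_t(G_t'-m')\Gamma_t\big)+\tO(1/n).
\]
On $\cE$, replacing $\Gamma_t$ by $I$ costs $p^{-2}\tO(\sqrt{yp}\,\|H\|_F+y\|H\|_F^2)=\tO(p^{-13/8})$. So (\ref{eq:traces}) gives
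\[
\E_tY_tY_t'=\frac\kappa p\cdot\frac{\tau^2}{(\zeta\zeta')^2(\zeta\zeta'-\tau)}+\tO(p^{-13/8}).
\]
Changing the sign of $\theta$ conjugates $Y_t$. From now on let $\theta,\theta'\in\Theta$. Then $|\zeta\zeta'-\tau|\ge1$ and $|\zeta\bar\zeta'-\tau|\asymp1-\tau+\eta+|\theta-\theta'|$. Hence on $\cE$,
\begin{equation}\label{eq:Ycov}
|\E_tY_tY_t'|\le\frac Cp,\qquad|\E_tY_t\overline{Y_t'}|\le\frac{C/p}{1-\tau+\eta+|\theta-\theta'|},\qquad\E_t(\im Y_t)^2\ge\frac{c\tau^2/p}{1-\tau+\eta}-\frac Cp .
\end{equation}

We now truncate. Put $b=p^{-1/20}$ and
\[
\widehat Y_t=Y_t\mathbf 1_{|Y_t|\le b},\qquad X_t=\im(\widehat Y_t-\E_t\widehat Y_t).
\]
By Lemma \ref{le:tail},
\[
\sum_{\theta,t}\E(1+|Y_t|)^2\mathbf 1_{|Y_t|>b}=\tO(b^{-4}p^{-1/3})=\tO(p^{-2/15}),\qquad\sum_{\theta,t}\E|\widehat Y_t|^4=\tO(p^{-1/3}).
\]
By the first estimate and Markov's inequality, with probability $1-o(1)$ we have $Y_t=\widehat Y_t$ for all $t,\theta$, and $\sum_{\theta,t}\E_t(1+|Y_t|)^2\mathbf 1_{|Y_t|>b}\le p^{-1/10}$. By the second, the martingale sums $\sum_t(\widehat Y_t^2-\E_t\widehat Y_t^2)$ and $\sum_t(|\widehat Y_t|^2-\E_t|\widehat Y_t|^2)$ are at most 1 in modulus for all $\theta$, with probability $1-o(1)$. Combining these facts with (\ref{eq:Ycov}) and $\E_tY_t=0$, we get, with probability $1-o(1)$ and for all $\theta$,
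\begin{gather}
\max_t|Y_t|\le b,\qquad\Big|\sum_tY_t^2\Big|\le C,\qquad\sum_t|Y_t|^2\le C\log p,\label{eq:Ysum}\\
\sum_t|X_t-\im Y_t|\le p^{-1/10},\qquad\sum_t\E_t|X_t-\im Y_t|^2\le p^{-1/10}.\label{eq:XY}
\end{gather}
By (\ref{eq:VQ}) we may also assume that
\begin{equation}\label{eq:Vsum}
\Big|\sum_tV_t\Big|+\sum_tV_t^2\le\sqrt{\log p}.
\end{equation}

\subsection{Study of the characteristic polynomial}

Let $P_t=\sum_j\arg(z_t-\lambda_j(H_t))$, where $\lambda_j(H_t)$ are the eigenvalues of $H_t$. We pass from $P_t$ to $P_{t+1}$ by adding a row and a column, and then moving from $z_t$ to $z_{t+1}$. The Schur complement formula, with the branch again identified at $i\infty$, gives
\[
P_{t+1}-P_t=\arg(z_t+h_t^*G_th_t)-\im\tr\log\Big(I+\frac{G_{t+1}}{p\zeta}\Big).
\]
On $\cE$ we have $\tr G_{t+1}^2=O(p)$, so the last trace is $g_{t+1}/\zeta+O(1/p)$. Moreover
\[
z_t+h_t^*G_th_t=\zeta(1+Y_t+R_t),\qquad R_t:=(mV_t+\E_tQ_t)/\zeta .
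\]
If $|Y_t|\le1/4$, the argument of this number is
\[
\theta+\im(Y_t+R_t-Y_t^2/2)+O(|Y_t|^3+|Y_t||R_t|+|R_t|^2).
\]
This is Taylor's formula for $|R_t|\le1/4$, and it is trivial otherwise.

We sum over $t$. By (\ref{eq:traces}) and (\ref{eq:VQ}), $\E_tQ_t-g_t$ is within $\tO(p^{-3/2})$ of a deterministic number. The terms $g_t-g_{t+1}$ telescope to $-g_p=O(1)$. Also $\E_tQ_t=\tO(p^{-3/4})$, so $\sum_t|R_t|^2=O(\sqrt{\log p})$ by (\ref{eq:Vsum}). Using (\ref{eq:Ysum})--(\ref{eq:Vsum}) and the Cauchy-Schwarz inequality, we find deterministic numbers $d(\theta)$ such that, with probability $1-o(1)$ and for all $\theta\in\Theta$,
\[
P_p-p\int\arg(z_p-\lambda)\,d\SC(\lambda)=d(\theta)+\sum_{t<p}X_t(\theta)+O\big((\log p)^{3/4}\big).
\]
The function $\lambda\mapsto\arg(z_p-\lambda)$ has total variation $\pi$, so the left side is at most $\pi p\Delta$ in modulus. Choose deterministic signs $\sigma(\theta)$ with $\sigma(\theta)d(\theta)\ge0$. Then
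\begin{equation}\label{eq:max}
\pi p\Delta\ge\max_{\theta\in\Theta}\sum_{t<p}\sigma(\theta)X_t(\theta)-O\big((\log p)^{3/4}\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:low}}

We absorb the sign $\sigma(\theta)$ into $X_t(\theta)$. Put $\ep=1/\log p$ and $t_1=\lceil(1-\ep)p\rceil$. By (\ref{eq:Ycov}), (\ref{eq:XY}) and the Cauchy-Schwarz inequality, the following hold for all $\theta,\theta'$ with probability $1-o(1)$:
\begin{align}
\sum_{t<t_1}\E_tX_t^2&\le C_1\log\log p,\label{eq:q1}\\
\sum_{t\ge t_1}|\E_tX_tX_t'|&\le C_1\log\Big(1+\frac\ep{\eta+|\theta-\theta'|}\Big)+p^{-1/30},\label{eq:q2}\\
\sum_{t\ge t_1}\E_tX_t^2&\ge c\alpha\log p .\label{eq:q3}
\end{align}
Set all $X_t(\theta)$ equal to zero from the first index $t$ whose inclusion would make a partial sum in (\ref{eq:q1}) or (\ref{eq:q2}) exceed its bound. This rule is predictable, and it changes nothing with probability $1-o(1)$. So we may assume that (\ref{eq:q1}) and (\ref{eq:q2}) hold surely.

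For a centered variable $X$ with $|X|\le4b$, and $|\lambda|b\le1$, we have
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda X}=\tfrac12\lambda^2\,\E X^2\,\big(1+O(|\lambda|b)\big).
\end{equation}
Take $\lambda=-(\log p)^{1/4}$ and use (\ref{eq:q1}). For large $p$, Markov's inequality shows that $\sum_{t<t_1}X_t(\theta)\ge-2(\log p)^{3/4}$ with probability at least $1-1/p$. Hence this holds for all $\theta$ with probability $1-o(1)$.

For the remaining indices take $\lambda=(2C_1)^{-1/2}$, and define
\[
W(\theta)=\prod_{t\ge t_1}\frac{e^{\lambda X_t(\theta)}}{\E_te^{\lambda X_t(\theta)}},\qquad\text{so that }\E W(\theta)=1 .
\]
By (\ref{eq:mgf}), $W(\theta)W(\theta')$ equals the mean-one product formed in the same way from $X_t+X_t'$, multiplied by $\exp(\lambda^2\sum_{t\ge t_1}\E_tX_tX_t'+O(b\log p))$. So (\ref{eq:q2}) gives
\[
\E W(\theta)W(\theta')\le(1+o(1))\Big(1+\frac{\sqrt\ep}{\sqrt{\eta+|\theta-\theta'|}}\Big).
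\]
The average of the right side over $\Theta^2$ is $1+o(1)$. Thus the average of $W(\theta)$ over $\Theta$ tends to 1 in $L^2$, and with probability $1-o(1)$ some $\theta$ has $W(\theta)\ge1/2$. For this $\theta$, (\ref{eq:q3}) and (\ref{eq:mgf}) give $\sum_{t\ge t_1}X_t(\theta)\ge c\log p$. Inserting both parts into (\ref{eq:max}) proves Theorem \ref{thm:low}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

\subsection{Problem setting up}

Now we assume only $\db\ge3$. The $n$ coordinate characters are distinct. Hence $N\ge n$, $\E|f|^2=1$, and $|\E f\chi|\le n^{-1/2}$ for every character $\chi$ of $\C$.

A sample from $\Op$ becomes a sample from $\OpI$ if we go through it in order and replace each already used element by a uniform unused one. The expected number of replacements is at most $p^2/N=o(p)$. Changing one codeword changes $H$ by a matrix of rank at most 2, and so changes $F_H$ by at most $2/p$. We may therefore work in $\Op$. The same bound and the Efron-Stein inequality give $\Var F_H(x)=O(1/p)$. As $\SC$ is continuous, $\Delta\to0$ in probability if and only if $\E F_H\to\SC$ weakly.

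Let $\sigma$ be a positive multiple of the counting measure on $\C$. For $\phi:\C\to\bC$ we use the three norms
\[
\|\phi\|_\infty,\qquad\|\phi\|_2=\Big(\int|\phi|^2d\sigma\Big)^{1/2},\qquad\|\phi\|_*=\max_\chi|\hat\phi(\chi)|,\quad\text{where }\hat\phi(\chi)=\int\phi\chi\,d\sigma .
\]
Let $\gamma$ be a connected directed multigraph, with loops allowed, and attach a function $\phi_e$ to each edge $e=(e^-,e^+)$. Define
\[
W_\gamma=\int\prod_e\phi_e(c_{e^+}-c_{e^-}),
\]
where one vertex variable is fixed and the others are integrated against $\sigma$. By translation invariance, the choice of that vertex and of its value does not matter. The following lemma is proved in Section \ref{sec:app}.

\begin{lemma}\label{le:graph}
Suppose that $\gamma$ has at most two vertices of odd degree, and that all three norms of every $\phi_e$ are at most 1. Then $|W_\gamma|\le1$. Moreover $|W_\gamma|\le r_e:=\max\{\|\phi_e\|_2,\|\phi_e\|_*\}$ for every edge $e$ that is not a loop.
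\end{lemma}

We take $\sigma$ of total mass $p$. For $b>0$ put $\phi=p^{-1/2}f\mathbf 1_{|f|\le b\sqrt p}$. Then
\begin{equation}\label{eq:norms}
\|\phi\|_\infty\le b,\qquad\|\phi\|_2^2=1-L(b),\qquad\|\phi\|_*\le\sqrt y+L(b)/b .
\end{equation}
Let $T$ be the Hermitian matrix with zero diagonal and $T_{ij}=\phi(c_i-c_j)$ for $i\ne j$. We have $p^{-1}\E\|H-T\|_F^2\le L(b)$. So if $L(b)\to0$, the Hoffman-Wielandt inequality shows that $\E F_H$ and $\E F_T$ have the same weak limits. Expanding the trace, for fixed $k$ we get
\begin{equation}\label{eq:moments}
\frac1p\E\tr T^k=\sum_\gamma\frac{p!}{(p-v_\gamma)!\,p^{v_\gamma}}\,W_\gamma .
\end{equation}
Here $\gamma$ runs over the closed paths of length $k$ without loops, up to relabelling of the vertices. Its number of vertices is $v_\gamma$, and every edge carries $\phi$. The sum is finite, and each coefficient tends to 1.

\subsection{Sufficiency}

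Assume (\ref{eq:lind}). Choose $b\to0$ so slowly that $L(b)/b\to0$. Then $\|\phi\|_2\to1$ and $\|\phi\|_*\to0$.

In a path $\gamma$, repeatedly integrate out any vertex of degree 2 whose two edges go to the same neighbour. Each such step gives a factor $\|\phi\|_2^2$. If only one vertex remains, then $\gamma$ is a double tree and $W_\gamma\to1$. Otherwise we reach a connected graph $\gamma'$ with $v\ge2$ vertices and $k'$ edges, with even degrees and no loops. There are two cases.

If $\gamma'$ has a vertex of degree 2, its neighbours are distinct. Integrating it out creates a non-loop edge carrying the convolution $\phi*\phi$. This function is bounded by 1, and its other two norms are at most $\|\phi\|_*$. So $W_{\gamma'}\to0$ by Lemma \ref{le:graph}.

If all degrees are at least 4, then $k'\ge2v$. Replace $\phi$ by $\phi/b$ and $\sigma$ by $b^2\sigma$. All three norms are still at most 1, and $W_{\gamma'}$ is multiplied by $b^{2(v-1)-k'}$. So Lemma \ref{le:graph} gives $|W_{\gamma'}|\le b^{k'-2v+2}\le b^2\to0$.

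Double trees exist only for even $k$, and their number is the Catalan number $\frac2{k+2}\binom k{k/2}$ \cite[Chapter 2]{BS}. Thus the moments (\ref{eq:moments}) converge to those of $\SC$, and $\E F_H\to\SC$.

\subsection{Necessity}

Assume $\E F_H\to\SC$. The second moment of $\E F_H$ is at most 1, while $\int\min\{x^2,4\}\,d\E F_H\to1$. Hence $\int(x^2-4)_+\,d\E F_H\to0$. Let $H'$ be obtained from $H$ by moving each eigenvalue to the nearest point of $[-2,2]$. Then $\E\|H-H'\|_F^2=o(p)$. Since $|H'_{ij}|\le2$, the inequality $|H_{ij}|>3$ implies $|H_{ij}|\le3|H_{ij}-H'_{ij}|$. So $(p-1)L(3)\le9\,\E\|H-H'\|_F^2$, and $L(3)\to0$.

Take $b=3$. Then $\E F_T\to\SC$, and by (\ref{eq:norms}) we have $\|\phi\|_2\to1$ and $\|\phi\|_*\to0$. Lemma \ref{le:graph}, applied to $\phi/3$, shows that the sixth moment of $\E F_T$ is bounded. Therefore its fourth moment tends to 2.

For $k=4$ the sum (\ref{eq:moments}) has four terms. The two double trees contribute $2+o(1)$. The 4-cycle contributes at most $\|\phi\|_*^2\|\phi\|_2^2=o(1)$. The path on two vertices contributes $(1+o(1))\int|\phi|^4d\sigma$. So this integral tends to 0, and
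\[
L(\ep)\le L(3)+\ep^{-2}\int|\phi|^4d\sigma\longrightarrow0 .
\]
This completes the proof of Theorem \ref{thm:iff}. \qed

\section{Appendix: Two Lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{le:tail}}

We use the notation of Section \ref{sec:main}, and write $\E^k$ for integration over $x_k$ alone. For $r\in\{1,2,4\}$ put $\Psi_r(x)=\min\{|x|^r,|x|^{2r}\}$. We have $\Psi_r(x+x')\le C(\Psi_r(x)+\Psi_r(x'))$, and $\Psi_r(\lambda x)\le\lambda^{2r}\Psi_r(x)$ for $\lambda\ge1$. Also $\Psi_r$ is comparable to the convex function $\int_0^{|x|}\min\{s^{r-1},s^{2r-1}\}\,ds$, so it satisfies Jensen's inequality up to a constant.

Let $U$ be a function of $(x_k)_{k\in I}$, where $\#I\le p$. Suppose that for each $k$, the variable $U-D_k$ does not depend on $x_k$. Then for $r\in\{1,2\}$,
\begin{equation}\label{eq:ES}
\E\Psi_{2r}(U-\E U)\le\frac Cp\sum_{k\in I}\E\Psi_r\big(p\,\E^k|D_k|^2\big)+C\sum_{k\in I}\E\Psi_{2r}(D_k).
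\end{equation}
Indeed, the $k$-th difference of the Doob martingale of $U$ is a conditional expectation of $D_k-\E^kD_k$. Its conditional variance is at most a conditional expectation of $\E^k|D_k|^2$. So (\ref{eq:ES}) follows from (\ref{eq:burk}), applied to the real and imaginary parts, and Jensen's inequality.

Fix $t$ and $\theta$, and put $z=z_t$. For $I\subset\{1,\dots,p\}$, let $H_I$ be the corresponding principal submatrix and $G^I=(H_I-z)^{-1}$. For $i,j\notin I$ put
\[
h_i^I=(H_{li})_{l\in I},\qquad U^I_{ij}=(h^I_i)^*G^Ih^I_j,\qquad w^I_i=1+\|h^I_i\|^2 .
\]
For $k\in I$ and $I'=I\setminus\{k\}$, block inversion gives
\begin{equation}\label{eq:schur}
U^I_{ij}-U^{I'}_{ij}=G^I_{kk}\big(H_{ik}-U^{I'}_{ik}\big)\big(H_{kj}-U^{I'}_{kj}\big).
\end{equation}
Both $\|G^I\|$ and $\|G^IH_I\|$ are $\tO(1)$. So for a vector $v$ that does not depend on $x_i$, Lemma \ref{le:code} gives
\begin{equation}\label{eq:linear}
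\E^i|v^*G^Ih^I_i|^4\le\frac3{p^2}\big(v^*G^I(1+\sqrt yH_I)(G^I)^*v\big)^2=\tO(p^{-2}\|v\|^4).
\end{equation}
The same bound holds for $(h^I_i)^*G^Iv$.

Finally, $w^I_i\le2+|v_i|$, where $v_i=\sum_{l\in I}(|H_{li}|^2-1/p)$. For $i\ne j$ we have
\begin{equation}\label{eq:vv}
\E v_i^2\le2/p,\qquad\E v_i^2v_j^2=O(p^{-2}).
\end{equation}
To see this, note that given $x_i,x_j$, the pairs $(|H_{li}|^2-1/p,\,|H_{lj}|^2-1/p)$ are independent over $l$ and centered, with variances at most $2/p^2$. Without the conditioning, the two members of one pair are independent. Expanding the products gives (\ref{eq:vv}).

\emph{Step 1.} We show that for distinct $i,j\notin I$,
\begin{equation}\label{eq:U}
\E\Psi_4(U^I_{ij})=\tO(p^{-3}).
\end{equation}
Apply (\ref{eq:ES}) with $r=2$, conditionally on $x_i,x_j$, taking $D_k$ to be (\ref{eq:schur}). The product of the first two factors in (\ref{eq:schur}) is the $k$-th entry of $(h_i^I)^*G^I$, and the third factor does not depend on $x_i$. Integrating over $x_i$ and then over $x_j$, we get from (\ref{eq:linear})
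\[
\E\Psi_4(D_k)\le\E|D_k|^4=\tO\big(p^{-4}\,\E(w^{I'}_k)^2\big)=\tO(p^{-4}).
\]
By (\ref{eq:linear}) and the Cauchy-Schwarz inequality, $p\,\E^k|D_k|^2=\tO(w^{I'}_iw^{I'}_j/p)$. By (\ref{eq:vv}), applied to $I'$,
\[
\E\Psi_2\big(w^{I'}_iw^{I'}_j/p\big)\le Cp^{-4}+Cp^{-2}\,\E(v_i^2+v_j^2+v_i^2v_j^2)=O(p^{-3}).
\]

It remains to bound the conditional mean. We have $U^I_{ij}=x_i^*Mx_j$ with $M=\Phi_I^*G^I\Phi_I/(np)$, where $\Phi_I$ consists of the rows indexed by $I$. Multiply all $x_l$, $l\in I$, component-wise by a fixed element of $\D$. This preserves their joint law and $G^I$, and it conjugates $M$ by the corresponding diagonal matrix. Since the coordinate characters are distinct, $\E M$ must be diagonal. Its entries are $\tO(1/n)$. By Lemma \ref{le:code},
\[
\E|x_i^*(\E M)x_j|^4\le3\|\E M\|_F^4=\tO(n^{-2})=\tO(p^{-5}).
\]
This proves (\ref{eq:U}).

\emph{Step 2.} From now on $I=\{1,\dots,t\}$, $G=G^I$, and each $U$ carries the superscript $I'=I\setminus\{k\}$. We show that
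\begin{equation}\label{eq:Gkk}
\E|G_{kk}-m|^2=\tO(1/p).
\end{equation}
Since $1/G_{kk}=-z-U_{kk}$ and $1/m=-z-\tau m$, we have $G_{kk}-m=mG_{kk}(U_{kk}-\tau m)$. By Lemma \ref{le:code}, the variance of $U_{kk}$ with respect to $x_k$ is at most $2p^{-2}\|G^{I'}(1+\sqrt yH_{I'})\|_F^2=\tO(1/p)$. Its mean with respect to $x_k$ is $g_t+\tO(p^{-3/4})$, because $|\tr G-\tr G^{I'}|\le C/\eta$ by interlacing. Finally, (\ref{eq:traces}) fails with probability at most $pe^{-p^{1/4}}$, and $|g_t|\le1/\eta$ always. So
\begin{equation}\label{eq:gL2}
\E|g_t-\tau m|^2=\tO(p^{-3/2}),
\end{equation}
and (\ref{eq:Gkk}) follows.

\emph{Step 3.} Put $i=t+1$. Apply (\ref{eq:ES}) to $Q_t$ with $r=1$, conditionally on $x_i$. By (\ref{eq:schur}) we may take
\[
D_k=(G_{kk}-m)|H_{ik}|^2+G_{kk}\big(U_{ik}U_{ki}-H_{ik}U_{ki}-U_{ik}H_{ki}\big).
\]
Integrating over $x_i$ first and using (\ref{eq:Gkk}), we see that the first term has second moment $\tO(p^{-3})$. Next, $\Psi_2(U_{ik}U_{ki})\le\Psi_4(U_{ik})+\Psi_4(U_{ki})$, which has mean $\tO(p^{-3})$ by (\ref{eq:U}). For the mixed terms, split according to whether $|U_{ki}|\le a:=p^{-1/12}$. This gives
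\[
\E\Psi_2(H_{ik}U_{ki})\le a^4\,\E|H_{ik}|^4+\big(\E|H_{ik}|^4\big)^{1/2}\big(a^{-4}\,\E\Psi_4(U_{ki})\big)^{1/2}=\tO(p^{-7/3}),
\]
and likewise for $U_{ik}H_{ki}$. Hence $\sum_k\E\Psi_2(D_k)=\tO(p^{-4/3})$. By (\ref{eq:linear}) we have $p\,\E^k|D_k|^2=\tO((w_i^{I'})^2/p)$, and $\E\Psi_1((w_i^{I'})^2/p)=O(p^{-2})$ by (\ref{eq:vv}).

As $Q_t$ depends only on differences of codewords, its mean given $x_i$ equals $\E Q_t$. Thus $\E\Psi_2(Q_t-\E Q_t)=\tO(p^{-4/3})$. By (\ref{eq:VQ}) and (\ref{eq:gL2}),
\[
\E|\E_tQ_t-\E Q_t|^2\le\E|\E_tQ_t|^2=\tO(p^{-3/2}).
\]
Together these give $\E\Psi_2(Y_t)=\tO(p^{-4/3})$. \qed

\subsection{Proof of Lemma \ref{le:graph}}

We use induction on the number of vertices. A loop contributes a constant factor of modulus at most 1, so loops may be deleted. This also settles the case of one vertex. Reversing an edge, or multiplying its function by a character, preserves the three norms. Call a vertex odd if its degree is odd. The number of edges leaving a set of vertices has the same parity as the number of odd vertices in the set.

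\emph{Case 1: $\gamma$ has a bridge $e$.} Each of the two sides $\gamma_1,\gamma_2$ contains exactly one odd vertex of $\gamma$, so each has at most two odd vertices of its own. By translation invariance, $W_\gamma=W_{\gamma_1}W_{\gamma_2}\int\phi_e\,d\sigma$. Both claims follow by induction.

\emph{Case 2: $\gamma$ has no bridge, but has a cut with two edges $e,e'$.} Both sides are connected, and one of them, say $\gamma_2$, contains no odd vertex of $\gamma$. Write $e=(a_1,a_2)$ and $e'=(b_2,b_1)$, with $a_2,b_2$ in $\gamma_2$ and $a_1,b_1$ in the other side $\gamma_1$. Integrating over the vertices of $\gamma_2$ produces a function $\phi(c_{b_1}-c_{a_1})$ with
\[
\hat\phi(\chi)=\hat\phi_e(\chi)\,\hat\phi_{e'}(\chi)\,W_{\gamma_2,\chi}.
\]
Here $W_{\gamma_2,\chi}$ is $W_{\gamma_2}$ with the extra factor $\chi(c_{b_2}-c_{a_2})$ in the integrand. This factor can be absorbed into the edge functions along a path from $a_2$ to $b_2$. Only $a_2$ and $b_2$ can be odd in $\gamma_2$, so the induction hypothesis applies. It shows that $w:=\max_\chi|W_{\gamma_2,\chi}|$ is at most 1, and at most $r_{e''}$ for every edge $e''$ of $\gamma_2$.

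By Fourier inversion and Parseval's identity,
\[
\|\phi\|_\infty\le w\|\phi_e\|_2\|\phi_{e'}\|_2,\qquad\|\phi\|_2\le w\|\phi_e\|_*\|\phi_{e'}\|_2,\qquad\|\phi\|_*\le w\|\phi_e\|_*\|\phi_{e'}\|_* .
\]
Add to $\gamma_1$ an edge $(a_1,b_1)$ carrying $\phi$. The resulting graph has the same odd vertices as $\gamma$. By induction and linearity in $\phi$, we get $|W_\gamma|\le wr_er_{e'}$, and also $|W_\gamma|\le r_{e''}$ for every edge $e''$ of $\gamma_1$. This covers all edges.

\emph{Case 3: every cut has at least three edges.} Partition the vertices into $j\ge2$ parts. A part with no odd vertex has at least four edges leaving it. So at least $(4j-2)/2\ge2(j-1)$ edges join different parts. By the theorem of Tutte \cite{Tut} and Nash-Williams \cite{NW}, a multigraph with at least $2(j-1)$ such edges for every partition has two edge-disjoint spanning trees. After one exchange of edges, if necessary, one of the trees contains any prescribed edge.

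Bound the functions outside the two trees by 1, and apply the Cauchy-Schwarz inequality to the products over the trees. The edge differences of a spanning tree are free coordinates for the integral. Hence $|W_\gamma|$ is at most the product of $\|\phi_e\|_2$ over the edges of both trees. This proves both claims. \qed

\section{Conclusion}\label{sec:con}

We have found the exact order of convergence to the semicircle law for all linear codes of dual distance at least 5, and a necessary and sufficient condition for convergence when the dual distance is at least 3. Two questions are not settled here.

\begin{enumerate}
\item When $p/n\to0$ and $\sqrt{p/n}$ dominates $(\log p)/p$, Theorem \ref{thm:main}(a) gives the leading constant $1/(3\pi)$. In the opposite range, does $p\Delta/\log p$ converge to a constant that depends only on the parity of $q$? The results of \cite{CFLW,BLZ} suggest that it does.

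\item For fixed $p/n$, the distance from $F_\G$ to the Marchenko-Pastur law is $O((\log n)/n)$ by Theorem \ref{thm:MP}, and it is trivially at least $1/(2p)$. Is the logarithm necessary for every code in this regime as well?
\end{enumerate}

\end{document}
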